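\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HP}{\mathbb{H}^2}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Pen}{Pen}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{Foliations in which no two leaves look alike}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A minimal, real analytic, transversely projective foliation of a closed $3$-manifold is constructed in which no leaf admits a coarse embedding into any other leaf. Thus there is no generic quasi-isometry type of leaves, although all but countably many leaves are diffeomorphic. This answers questions of \'Alvarez L\'opez and Candel about leaves with a Cantor space of ends, and about classification by countable models in codimension one.

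Smooth foliations with the same behaviour on an open saturated set exist on every closed manifold of dimension at least three with zero Euler characteristic, in particular on $S^3$. There is also a minimal analytic foliation of codimension one of a closed $4$-manifold whose leaves have pairwise non-isomorphic fundamental groups.
\end{abstract}

\maketitle

\section{Introduction}

A leaf of a foliation of a closed manifold has a Riemannian metric that is well defined up to bi-Lipschitz equivalence. Sullivan asked what such leaves can look like, beginning with the surfaces that foliate $S^3$ \cite[Problem~8]{Su}. For the topology of most leaves there is a very good answer, due to Ghys \cite{Gh95} in the sense of harmonic measures and to Cantwell and Conlon \cite{CC} in the sense of category. In a minimal foliation by orientable surfaces, residually many leaves are homeomorphic to each other, and only six open surfaces can occur in this role. The remaining leaves may be much more varied; see e.g.\ \cite{ABMP}.

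Ghys also raised the problem of describing the quasi-isometry type of the generic leaf. \'Alvarez L\'opez and Candel took it up in \cite{AC}, where the guiding question is when all leaves look alike. They proved a dichotomy for transitive compact foliated spaces \cite[Theorem~1.2]{AC}. In its first alternative, the dense leaves without holonomy share one coarse quasi-isometry type. In the second, each type is taken by a meager set of leaves.

The known examples of the second alternative are of two kinds. The space of Ghys and Kenyon \cite{Gh99} and its variants are minimal, but their transversals are Cantor sets. Hector's foliation \cite{He} lives on a $3$-manifold, but it is neither minimal nor analytic. Its leaves are distinguished by their growth, which is impossible in a minimal $C^2$ foliation of codimension one \cite{Pl}. We know of no earlier minimal foliation of a closed manifold that satisfies the second alternative.

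On the other hand, the first alternative holds for minimal Riemannian foliations (see \cite{AC09}), and for minimal foliated spaces whose generic leaf has two ends \cite{Bl}. It also holds for analytic foliated bundles, whose leaves without holonomy are quasi-isometric to the global holonomy group. One could hope that enough transverse structure forces a generic geometry. Our main theorem shows that it does not.

\begin{thm}\label{t: main}
There is a closed orientable $3$-manifold $M$ with a minimal, real analytic, transversely projective foliation $\FF$ of codimension one such that no leaf admits a coarse embedding into a different leaf. In particular, no two leaves are coarsely quasi-isometric.

Moreover all but countably many leaves are diffeomorphic to each other. These leaves can be required to have one end, or to have a Cantor space of ends.
\end{thm}

The first assertion concerns all leaves, with or without holonomy, and it assumes no bound on the distortion of the embedding. It holds even though, by Reeb stability, every compact part of a leaf without holonomy has almost isometric copies in all other leaves. So the theorem of Ghys, Cantwell and Conlon has no geometric counterpart, in the sense of measure or of category, even in ambient dimension three.

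The case of a Cantor space of ends gives a negative answer to the question in \cite[Problem~2]{AC} of whether such leaves must be quasi-isometric. In \cite[Problem~3]{AC} it is asked whether, in the second alternative, the classification of leaves is generically ergodic with respect to isomorphism of countable models, and whether it can ever be carried out by countable models. Following Hector, codimension one is singled out there. For the two quasi-isometry relations of that problem we obtain the following answer.

\begin{cor}\label{c: models}
For the foliations of Theorem~\ref{t: main}, consider the relations on $M$ of lying in coarsely quasi-isometric leaves and of lying in differentiably quasi-isometric leaves. Both have meager classes and are classifiable by countable models. Neither is generically ergodic with respect to isomorphism of countable models.
\end{cor}

The third relation of that problem, equality of growth types, is not treated here.

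A foliation of $S^3$ by surfaces can be neither minimal nor analytic. Apart from this, the phenomenon does not depend on the ambient manifold.

\begin{thm}\label{t: all manifolds}
Let $N$ be a closed connected manifold of dimension at least three with zero Euler characteristic. Then $N$ has a $C^\infty$ foliation of codimension one with a nonempty open saturated set $U$ such that every leaf in $U$ is dense in $U$, and no leaf in $U$ coarsely embeds into a different leaf in $U$. If $N$ is an orientable $3$-manifold, for instance $S^3$, then $U$ can be taken to be the complement of finitely many Reeb components.
\end{thm}

A simpler form of the construction shows that the generic topological type is lost as soon as the leaves have dimension three.

\begin{thm}\label{t: topology}
There is a closed $4$-manifold with a minimal, real analytic, transversely projective foliation of codimension one in which different leaves have non-isomorphic fundamental groups. All but countably many of its leaves are coarsely quasi-isometric to the hyperbolic plane.
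\end{thm}

To our recollection, \cite{Gh95} already contains an example with pairwise non-homeomorphic leaves of higher dimension. The point of Theorem~\ref{t: topology} is that the dimension and codimension are the least possible, while the coarse geometry does not vary.

The foliation of Theorem~\ref{t: main} is obtained from a foliated circle bundle by surgery along closed transversals. Each of these transversals develops onto an arc of the circle, so the places where a leaf is modified depend on its transverse position. Coarsely, a leaf contains hyperbolic planes tiled by right-angled pentagons, with a piece of polynomial growth attached along each line of the tiling. The transverse coordinate of such a plane can be viewed as one of its points at infinity. The degree of growth of a piece goes up by one exactly when this point lies on a prescribed side of the line. We show that a coarse embedding must preserve the tiling, and then that it must preserve the point.

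Several tools come from geometric group theory. Lemma~\ref{l: amalgam} is a version of Baumslag's argument \cite{Ba}. The use of crossing edge spaces to locate vertex spaces is an idea of Mosher, Sageev and Whyte \cite{MSW}. Rigidity of patterns of geodesics goes back to Schwartz \cite{Sc} and, for filling patterns in the plane, to Kapovich and Kleiner \cite{KK}. Lemma~\ref{l: packing} is a case of the packing theorem of \cite{FS}, and Lemma~\ref{l: undivided} is standard (compare \cite[Theorem~4.1]{BGT}). We prove the forms that we need, since our spaces are not homogeneous and our maps are only coarse embeddings.

Sections~\ref{s: coarse} and~\ref{s: walls} contain preliminaries. Section~\ref{s: pseudogroup} describes a pseudogroup on the circle, and Section~\ref{s: orbits} proves the version of the main theorem for its orbits. The results about leaves are derived in Sections~\ref{s: leaves} and~\ref{s: topology}. Some open problems are stated in Section~\ref{s: problems}.

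\section{Coarse embeddings}\label{s: coarse}

\subsection{Notation and terminology}

A connected graph is identified with its vertex set, with the path metric. All graphs have bounded degree, except for Bass--Serre trees and their quotients. The \emph{penumbra} $\Pen(A,r)$ is the set of points at distance at most $r$ from $A$.

A map $f$ between metric spaces is a \emph{coarse embedding} (a rough map in \cite{AC}) if, for every $r$, there is some $s$ such that
\[
d(x,y)\le r\Rightarrow d(f(x),f(y))\le s\;,\qquad d(f(x),f(y))\le r\Rightarrow d(x,y)\le s\;.
\]
``Quasi-isometry'' will always mean coarse quasi-isometry. A surjective coarse embedding between geodesic spaces is a quasi-isometry.

A map between graphs is \emph{regular} \cite{BST} if it is Lipschitz and its fibers have bounded cardinality. Coarse embeddings between graphs are regular. The growth of the source of a regular map is dominated by the growth of its target.

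We use three standard facts, for which we refer to \cite{BH}.
\begin{itemize}
\item A quasi-geodesic segment, ray or line in the hyperbolic plane $\HP$ is at finite Hausdorff distance from a geodesic of the same kind. The bound depends only on its constants (the Morse lemma).
\item A quasi-isometry of $\HP$ extends to a homeomorphism of the circle at infinity.
\item The fundamental group of a graph may be normally generated by loops of bounded length. This property is preserved by quasi-isometries, with control of the bound.
\end{itemize}

\subsection{Two lemmas}

\begin{lemma}\label{l: lattice}
Given $k\ge3$ and $C\ge1$, there is some $D$ with the following property. Suppose that $\Omega\subset\Z^k$ has at most $Cr$ points in every ball of radius $r\ge1$. Then any two points at distance at least $D$ from $\Omega$ are joined by a lattice path that avoids $\Omega$.
\end{lemma}

\begin{proof}
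We use the Euclidean distance. Let $p$ and $q$ be two such points. The proportion of half-lines from $p$ that pass within distance $k$ of a given $z\in\Omega$ is at most $c\,|z-p|^{-2}$, where $c=c(k)$. Sum over the shells $2^nD\le|z-p|<2^{n+1}D$. The proportion of half-lines passing within distance $k$ of $\Omega$ is then at most $4cC/D$, which is less than $1/4$ for $D$ large. The same holds for $q$.

These two cones of half-lines cannot cover a very large ball. So there is some $u\in\R^k$ such that the segments $[p,u]$ and $[u,q]$ stay at distance greater than $k$ from $\Omega$. The edges of the unit lattice cubes that meet these segments contain the required path.
\end{proof}

\begin{lemma}\label{l: packing}
Every coarse embedding $\theta:\HP\to\HP$ is a quasi-isometry.
\end{lemma}

\begin{proof}
By geodesic interpolation on a periodic triangulation, we can move $\theta$ a bounded distance and assume that it is continuous. It suffices to show that it is then surjective.

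Identify $\HP$ with $\R^2$ by an exponential map, and let $z$ run in a circle of large radius $R$ about $0$. Since $d(z,-tz)\ge R$ for $0\le t\le1$, the loops $z\mapsto\theta(z)-\theta(-tz)$ avoid $0$. For $t=1$ the loop is an odd map, so it has odd degree. Taking $t=0$, we see that the image of the circle has nonzero winding number about $\theta(0)$. This image leaves every compact set as $R\to\infty$. Hence it eventually winds about any given point, which must then be in the image of $\theta$.
\end{proof}

\section{Walls in the hyperbolic plane}\label{s: walls}

Let $S=\R P^1$ be the circle at infinity of $\HP$. Let $Q$ be a regular right-angled pentagon, and let $r_1,\dots,r_5$ be the reflections in its consecutive sides, with indices modulo $5$. They generate the group
\[
W=\langle\,r_1,\dots,r_5\mid r_i^2,\ (r_ir_{i+1})^2\,\rangle\;,
\]
which acts simply transitively on the \emph{tiles} $wQ$ of a tiling of $\HP$. The geodesics that extend sides of tiles are called \emph{walls}, and their union is the $1$-skeleton of the tiling. Two different walls are disjoint or perpendicular.

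Let $\varepsilon=(\varepsilon_1,\dots,\varepsilon_5):W\to(\Z/2\Z)^5$ map $r_i$ to the $i$th basis vector. The reflection in a wall $\ell$ is conjugate in $W$ to exactly one $r_i$, and $i(\ell)=i\in\{1,\dots,5\}$ is the \emph{type} of $\ell$. Different walls of the same type are disjoint.

The function $wQ\mapsto\varepsilon_i(w)$ changes exactly across walls of type $i$. So it vanishes on all tiles adjacent to such a wall $\ell$ on one side, which we call \emph{positive}. Let $I_\ell\subset S$ be the open arc at infinity of the positive side. For $w\in W$, the arcs $wI_\ell$ and $I_{w\ell}$ are equal or disjoint, and
\begin{equation}\label{e: sides}
wI_\ell=I_{w\ell}\iff\varepsilon_{i(\ell)}(w)=0\;.
\end{equation}

Let $H=\ker\varepsilon$, which is a cocompact discrete subgroup of $\PSL_2(\R)$. By~\eqref{e: sides}, the stabilizer of a wall in $H$ consists of translations along it. It contains a conjugate of $(r_{i-1}r_{i+1})^2$, and so it is infinite cyclic. Since $H$ is discrete, it follows that different walls have no common endpoint.

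\begin{lemma}\label{l: arcs}
Let $\xi,\zeta\in S$.
\begin{enumerate}[{\rm(i)}]
\item There are walls $\ell$ of every type with $\xi,\zeta\in I_\ell$.
\item If $\xi\ne\zeta$, there is a wall $\ell$ with $\xi\in I_\ell$ and $\zeta\notin I_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a wall $\ell$. The pairs of fixed points of hyperbolic elements of $H$ are dense in $S\times S$. So some $h\in H$ has its repelling point in $I_\ell$ and its attracting point outside $\{\xi,\zeta\}$. Then $\xi,\zeta\in h^nI_\ell=I_{h^n\ell}$ for $n$ large, which gives~(i).

The geodesic from $\zeta$ to $\xi$ crosses infinitely many walls, and therefore at least two of some type $i$. Since $\varepsilon_i$ changes at every crossing of this type, one of these crossings goes from the negative side to the positive side. This gives~(ii).
\end{proof}

In the next lemma the map of walls is not assumed to be surjective.

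\begin{lemma}\label{l: pentagon}
Suppose that a homeomorphism of $S$ maps the pair of endpoints of every wall $\ell$ to the pair of endpoints of a wall $\ell^*$, and that $i(\ell^*)\ge i(\ell)$ for all $\ell$. Then there is some $w\in W$ such that $\ell^*=w\ell$ for all $\ell$.
\end{lemma}

\begin{proof}
The map $\ell\mapsto\ell^*$ is injective, and two walls cross if and only if their images cross. Among the five walls of a tile $Q_1$, consecutive ones cross, and non-consecutive ones are disjoint because they have a common perpendicular. Their images have the same pattern. So they bound a simple pentagon $Q_1^*$ that lies on one side of each of them.

This pentagon is convex and right-angled, and hence it has area $\pi/2$. It is also a union of tiles, each of area $\pi/2$. Therefore $Q_1^*$ is a tile. Thus there is a unique symmetry $w_1$ of the tiling with $w_1Q_1=Q_1^*$ and $w_1\ell=\ell^*$ for the five walls of $Q_1$.

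Let $Q_2$ share a side with $Q_1$, and define $Q_2^*$ and $w_2$ in the same way. The wall of the common side, and the two perpendicular walls at its ends, are walls of both tiles. So $Q_1^*$ and $Q_2^*$ are different tiles that share the corresponding side. Hence $w_1$ maps $Q_2$ to $Q_2^*$ and agrees with $w_2$ on the common side, giving $w_1=w_2$. It follows that a single symmetry $w$ satisfies $w\ell=\ell^*$ for all walls.

Write $w=w'\delta$, where $w'\in W$ and $\delta$ is a symmetry of $Q$. Then $w$ permutes the types as $\delta$ permutes the sides of $Q$. A permutation of $\{1,\dots,5\}$ that decreases no element is trivial, so $\delta=1$.
\end{proof}

\section{A pseudogroup on the circle}\label{s: pseudogroup}

\subsection{The generators}

Let $\ell_1,\dots,\ell_\nu$ represent the $H$-orbits of walls. Put $I_j=I_{\ell_j}$ and $k_j=2i(\ell_j)+1\ge3$. Let $a_j(t)$ be the one-parameter group of translations along $\ell_j$, normalized so that $g_j=a_j(1)$ generates the stabilizer $C_j$ of $\ell_j$ in $H$. Given real parameters $\tau_{j,1},\dots,\tau_{j,k_j-1}$ and $\sigma_j$, set
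\[
A_j=\langle\,g_j,a_j(\tau_{j,1}),\dots,a_j(\tau_{j,k_j-1})\,\rangle\;,\qquad
s_j=a_j(\sigma_j)\;,\qquad B_j=\langle A_j,s_j\rangle\;.
\]

These data will give leaves with one end. To get a Cantor space of ends, we add the index $j=0$. Take a geodesic $\ell_0$ whose endpoints have trivial stabilizers in $H$ and lie in different $H$-orbits. Let $a_0(t)$ be the translations along it, and set $A_0=B_0=\langle a_0(\tau_0)\rangle$ and $C_0=\{1\}$, where $\tau_0$ is another parameter. Both cases are treated together. In both, different geodesics of the form $h\ell_j$ ($h\in H$) have no common endpoint.

Let $\Gamma$ be the group generated by $H$ and the $A_j$, and let $\Lambda$ be the group generated by $H$ and the $B_j$.

\begin{lemma}\label{l: amalgam}
For all parameters outside a countable union of proper analytic subsets, every $B_j$ is free abelian on the given generators, and $\Lambda$ is the amalgam of $H$ with the groups $B_j$ along the subgroups $C_j$.
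\end{lemma}

\begin{proof}
Let $\widehat B_j$ be the abstract free abelian groups, and $\widehat\Lambda$ the abstract amalgam. The homomorphism $\widehat\Lambda\to\PSL_2(\R)$ depends analytically on the parameters. So it is enough to show that each $\lambda\in\widehat\Lambda\sm H$ has nontrivial image for some value of them.

Write $\lambda=c_1\cdots c_nh$ with $c_m=h_mb_mh_m^{-1}$, where $h,h_m\in H$ and $b_m\in\widehat B_{j_m}$, and with $n\ge1$ minimal. By minimality, $b_m\notin C_{j_m}$, and consecutive geodesics $h_m\ell_{j_m}$ are different. The image of $c_m$ is a translation along $h_m\ell_{j_m}$, by an amount that is a nonconstant affine function of the parameters.

Let the parameters tend to infinity along a line on which none of these functions is constant. Then $c_m$ converges to one endpoint of its axis, locally uniformly on the complement in $S$ of the other endpoint. Consecutive axes have no common endpoint. So the image of $\lambda$ converges to a constant off one point of $S$, and it is eventually nontrivial.
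\end{proof}

Fix such parameters, with $0<\sigma_j<1$. We consider the pseudogroup on $S$ generated by $\Gamma$ and by the restrictions of the maps $s_j$ to the arcs $I_j$ ($j\ge1$).

\subsection{Orbits and their covers}\label{ss: orbits}

Fix a finite generating set of $H$ containing all $g_j$. Together with the generators of the $A_j$, it generates $\Gamma$. Choose $p_j\in I_j$, and let $J_j=a_j([0,1))\,p_j$, which is a fundamental domain of $C_j$ in $I_j$. Define a labelled graph with vertex set $S$ and the following edges:
\begin{itemize}
\item an edge from $x$ to $\gamma x$ labelled $\gamma$, for every $x\in S$ and every generator $\gamma$ of $\Gamma$;
\item for every $x\in J_j$, an edge from $x$ to the unique point of $J_j\cap C_js_jx$, labelled $s_j$ or $g_j^{-1}s_j$ accordingly.
\end{itemize}
The component $\OO_x$ of a point $x$ is its orbit under the pseudogroup.

Given $x$, join $\lambda\in\Lambda$ to $e\lambda$ whenever an edge labelled $e$ starts at $\lambda x$. Let $\tO_x$ be the component of $1$ in the resulting graph. The map
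\[
\pi:\tO_x\to\OO_x\;,\qquad\pi(\lambda)=\lambda x\;,
\]
is a regular covering of graphs. Its deck group is $\Delta=\pi^{-1}(x)$, acting by right multiplication.

The inclusion $\tO_x\subset\Lambda$ is $1$-Lipschitz for the right invariant word metric defined by the labels. A loop in $\OO_x$ lifts to a loop exactly when the product of its labels is trivial. A nontrivial element of $\Lambda$ fixes at most two points of $S$, so we obtain the following.

\begin{lemma}\label{l: short loops}
For every $R$, there is a finite subset of $\OO_x$ such that all loops of length at most $R$ based outside it lift to loops in $\tO_x$.
\end{lemma}

For Theorem~\ref{t: all manifolds} we need a slightly larger class of graphs. An \emph{extension} of $\OO_x$ is obtained by attaching a uniformly bounded number of rays, possibly none, to each vertex. It is covered by the corresponding extension of $\tO_x$, and Lemma~\ref{l: short loops} still holds for this covering.

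\subsection{Planes, blocks and cuts}

By Lemma~\ref{l: amalgam}, $\Lambda$ acts on the right on a Bass--Serre tree \cite{Se}. Its vertices are the cosets $H\lambda$ and $B_j\lambda$, and the edge $C_j\lambda$ joins $H\lambda$ to $B_j\lambda$. Every label belongs to $H$ or to some $B_j$. So the cosets that meet $\tO_x$ form a subtree $T$, all of whose vertices have infinite degree.

Each vertex of $T$ defines a \emph{piece}: the intersection of the coset with $\tO_x$, with the edges labelled in the corresponding group. The pieces $H\lambda$ are called \emph{planes}. Those contained in cosets $B_j\lambda$ with $j\ge1$ are called \emph{blocks}. The pieces $B_0\lambda$ are called \emph{thin}. Each edge of $T$ defines a \emph{cut} $C_j\lambda$, which is a \emph{line} if $j\ge1$ and a point if $j=0$.

In an extension, every ray is regarded as one more thin piece. It is represented by a new vertex of $T$, joined to the plane that contains its origin, and this origin is the corresponding cut.

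The pieces that contain a given $\lambda\in\tO_x$ are the plane $H\lambda$ and some of its neighbours in $T$. This has two consequences. First, pieces that are far apart in $T$ are far apart in the graph. Second, suppose that an edge of $T$ is deleted, and form the union of the pieces in each of the two remaining subtrees. These two unions intersect exactly in the corresponding cut, and are called its \emph{sides}. Every path from one side to the other meets the cut.

\begin{lemma}\label{l: pieces}
Fix $o\in\HP$. Let $P=H\lambda$ be a plane of $\tO_x$, and let $\xi=\lambda x$.
\begin{enumerate}[{\rm(i)}]
\item $P$ is an isometrically embedded copy of the Cayley graph of $H$, and $h\lambda\mapsto h^{-1}o$ is a quasi-isometry $P\to\HP$. It matches the lines of $P$ bijectively with the walls, each line $E_\ell$ going to within uniformly bounded Hausdorff distance of its wall $\ell$. In particular, all lines are uniformly quasi-isometrically embedded copies of $\Z$.
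\item Let $F_\ell$ be the block adjacent to $P$ along $E_\ell$, where $\ell\in H\ell_j$. If $\xi\notin I_\ell$, then $F_\ell$ is a coset of $A_j$, isomorphic to $\Z^{k_j}$. If $\xi\in I_\ell$, then $F_\ell$ is a coset of $B_j$, and it is uniformly bi-Lipschitz to $\mathrm{Comb}\times\Z^{k_j-1}$.
\end{enumerate}
Here $\mathrm{Comb}$ is the tree with vertex set $\Z^2$ formed by all horizontal edges and the edges of the vertical axis.
\end{lemma}

\begin{proof}
There is a homomorphism $\Lambda\to H$ that is the identity on $H$ and kills the generators of each $B_j$ other than $g_j$. It is $1$-Lipschitz on $\tO_x$, and it maps $P$ isomorphically onto the Cayley graph of $H$. So $P$ is isometrically embedded. The stated map is a quasi-isometry because $H$ is cocompact. It sends the line $C_jh\lambda$ to $h^{-1}C_jo$, which follows the wall $\ell=h^{-1}\ell_j$. This proves~(i).

Blocks are connected, since a path that leaves a block can return only through the line by which it left. Put $\mu=h\lambda$. By~\eqref{e: sides}, $\mu x\in I_j$ if and only if $\xi\in I_\ell$. The arc $I_j$ is invariant under $B_j$. So, if $\mu x\notin I_j$, no edge labelled $s_j$ or $g_j^{-1}s_j$ meets $A_j\mu$, and $F_\ell=A_j\mu$.

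If $\mu x\in I_j$, then $F_\ell=B_j\mu$. Write its vertices as $g_j^ms_j^nv\mu$, with $v$ in the group $\Z^{k_j-1}$ spanned by the other generators. Replace the coordinate $m$ by the integer $m'$ such that $g_j^ms_j^nv\mu x\in g_j^{m'}J_j$. For fixed $v$, the edges labelled $g_j$, $s_j$ and $g_j^{-1}s_j$ form a comb in the coordinates $(m',n)$. Every other edge changes $v$ by a basis vector, changes $m'$ by a bounded amount, and keeps $n$. This proves~(ii).
\end{proof}

The \emph{rank} of a block is the rank of the group $A_j$ or $B_j$ of which it is a coset. Thus
\begin{equation}\label{e: rank}
\rk F_\ell=
\begin{cases}
2i(\ell)+1&\text{if $\xi\notin I_\ell$}\\
2i(\ell)+2&\text{if $\xi\in I_\ell$}\;.
\end{cases}
\end{equation}
The comb has quadratic growth, so a block of rank $\rho$ has polynomial growth of exact degree $\rho$. Thin pieces are given rank one.

\begin{lemma}\label{l: growth}
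If a connected graph has a regular map into a penumbra of a block or thin piece of rank $\rho$, then its growth is at most polynomial of degree $\rho$.
\end{lemma}

\begin{proof}
Move the map a bounded distance so that it takes values in the piece. The case of a ray is clear. In the other cases, the images of adjacent vertices differ by an element of $A_j$ or $B_j$ of bounded length in $\Lambda$. There are finitely many such elements, so we obtain a regular map to $\Z^\rho$.
\end{proof}

\begin{lemma}\label{l: acylindrical}
Let $V$ and $V'$ be pieces of $\tO_x$ at distance at least $3$ in $T$. Then only the identity of $\Lambda$ fixes both vertices, and $V\cap\Pen(V',R)$ is finite for all $R$.
\end{lemma}

\begin{proof}
The path between them has a plane as an interior vertex. Up to a common conjugation, the stabilizers of its two edges at that vertex are the stabilizers in $H$ of two different geodesics $h\ell_j$. These intersect trivially, which gives the first assertion.

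Suppose that $\mu,\mu'\in V$ and $e\mu,e\mu'\in V'$ for the same $e\in\Lambda$. Then right multiplication by $\mu^{-1}\mu'$ fixes both vertices, so $\mu=\mu'$. The second assertion follows because finitely many $e$ have length at most $R$.
\end{proof}

We say that a cut $E$ \emph{$D$-divides} a set if this set has points on both sides of $E$ at distance greater than $D$ from $E$.

\begin{lemma}\label{l: undivided}
If no cut $D$-divides a nonempty set $Z$, then $Z\subset\Pen(V,D)$ for some piece $V$.
\end{lemma}

\begin{proof}
Orient every edge of $T$ towards a side whose $D$-penumbra contains $Z$. There is no infinite oriented ray, since the sides determined by its edges would move away from any point of $Z$. So all edges at some vertex $V$ point towards $V$. A point of $Z\sm V$ lies on the far side of one of the cuts at $V$. It is therefore within distance $D$ of that cut, which is contained in $V$.
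\end{proof}

\subsection{Stars}

The \emph{star} $\St(P)$ of a plane $P$ is the union of $P$ and all of the blocks $F_\ell$, with its own path metric. It is obtained by attaching each block to $P$ along a line. By Lemma~\ref{l: pieces} and van Kampen's theorem, there is a constant $R_0$ such that the fundamental group of every star is normally generated by loops of length at most $R_0$.

The following lemma is what allows us to include the orbits with holonomy.

\begin{lemma}\label{l: good star}
For every $x\in S$ and every finite $Z\subset\OO_x$, there is a plane $P$ of $\tO_x$ such that $\pi$ is injective on $\St(P)$, the set $\pi(\St(P))$ avoids $Z$, and $\pi|_P$ is a coarse embedding.
\end{lemma}

\begin{proof}
We first show that $\Delta$ preserves a subtree $T_0\subset T$ that is bounded or a line. This is clear if $\Delta$ is trivial. Otherwise $\Delta$ is solvable, because it fixes $x$, and so it has a nontrivial abelian normal subgroup $\Delta_0$.

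If some elements of $\Delta_0$ act on $T$ without fixed points, they share an axis, which is $\Delta$-invariant. If there are no such elements, the fixed set of any nontrivial element of $\Delta_0$ is nonempty and $\Delta_0$-invariant, and it is bounded by Lemma~\ref{l: acylindrical}. Then $\Delta_0$ has a fixed point, and its fixed set serves as $T_0$.

Choose an edge $e$ at distance at least $5$ from $T_0$. Let $E$ be its cut, and $Y$ its side away from $T_0$. For $a\in\Delta\sm\{1\}$, the common part of the geodesics from $T_0$ to $e$ and to $ea$ is fixed by $a$, so it has at most two edges. Hence the subtrees beyond $e$ and $ea$ are at distance greater than $2$, and $Y\cap Ya=\emptyset$. Thus $\pi$ is injective on $Y$.

Take a plane $P$ far beyond $e$. Then $\St(P)$ lies in $Y$ and avoids the finite set $Y\cap\pi^{-1}(Z)$. Moreover $P\cap\Pen(E,R)$ is finite for all $R$, by Lemma~\ref{l: acylindrical}.

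Let $\mu,\mu'\in P$ have images joined by a path of length at most $R$. If $d(\mu,E)>R$, the lift of this path starting at $\mu$ stays in $Y$, and so it ends at $\mu'$. Hence $d(\mu,\mu')\le R$. The same holds if $d(\mu',E)>R$. Otherwise both points lie in the finite set $P\cap\Pen(E,R)$. In all cases $d(\mu,\mu')$ is bounded in terms of $R$.
\end{proof}

\section{Coarse geometry of orbits}\label{s: orbits}

\begin{prop}\label{p: star}
Let $P$ be a plane of $\tO_x$, and let $\phi$ be a regular map of $\St(P)$ to an extension of $\tO_y$. If $\phi|_P$ is a coarse embedding, then $\OO_x=\OO_y$.
\end{prop}

\begin{proof}
We locate first the images of the blocks, and then the image of the plane.

\begin{claim}\label{cl: blocks}
There is some $D$ such that, for every wall $\ell$, no cut $D$-divides $\phi(F_\ell)$, and $\phi(F_\ell)$ lies in the $D$-penumbra of a block.
\end{claim}

Any two vertices of the comb lie on a bi-infinite geodesic. So any two points of $F_\ell$ lie in the image of an injective, uniformly Lipschitz map $\Z^k\to F_\ell$, where $k=2i(\ell)+1\ge3$. Let $\psi$ be its composite with $\phi$, and let $L$ be a uniform Lipschitz constant of $\psi$.

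Given a cut $E$, put $\Omega=\psi^{-1}(\Pen(E,L))$. A lattice path that avoids $\Omega$ is mapped into one side of $E$. By Lemma~\ref{l: pieces}-(i), the number of points of $E$ in a ball grows at most linearly with the radius. Since $\psi$ is regular, $\Omega$ satisfies the hypothesis of Lemma~\ref{l: lattice} with a uniform constant. Points whose images are far from $E$ are far from $\Omega$. So that lemma gives the first assertion.

By Lemma~\ref{l: undivided}, $\phi(F_\ell)$ lies in the $D$-penumbra of a piece. This piece is not thin, by Lemma~\ref{l: growth}. If it were a plane, we would get a Lipschitz map with bounded fibers from $\Z^k$ to the discrete set $Ho\subset\HP$. The preceding argument applies to this map with any geodesic of $\HP$ in place of $E$. It shows that no geodesic has image points far from it on both sides. This fails for the perpendicular bisector of two distant image points. Claim~\ref{cl: blocks} follows.

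\begin{claim}\label{cl: plane}
$\phi(P)$ lies in a penumbra of a plane $P'$.
\end{claim}

By Lemma~\ref{l: pieces}-(i), we can regard $\phi|_P$ as a coarse embedding $\psi$ defined on $\HP$. Let $L$ bound the diameters of the images of the tiles. Suppose that $\psi(p)$ and $\psi(q)$ lie on opposite sides of a cut $E$, at distance greater than $D'$ from it. We will reach a contradiction for $D'$ large. All constants below are independent of $E$, $p$ and $q$.

Let $\Omega$ be the union of the closed tiles whose image meets $\Pen(E,L)$. A path in $\HP\sm\Omega$ is mapped into one side of $E$. So $\Omega$ separates $p$ from $q$, and both points are far from $\Omega$. By unicoherence of the plane, some connected component $\Omega_0$ of $\Omega$ separates $p$ from $q$.

The set $\Omega_0$ is a connected union of tiles mapped into $\Pen(E,2L)$, and $E$ is quasi-isometrically embedded. Hence $\psi(\Omega_0)$ is at bounded Hausdorff distance from an interval $E_0$ of $E$. For each vertex of $E_0$, choose a point of $\Omega_0$ that is mapped near it. The resulting map $E_0\to\HP$ is Lipschitz and its image is a net in $\Omega_0$, because $\psi$ is a coarse embedding. It is a quasi-geodesic, because $\psi$ is large scale Lipschitz and $E$ is quasi-isometrically embedded. By the Morse lemma, $\Omega_0$ is within some Hausdorff distance $D_1$ of a geodesic segment, ray or line $m$.

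For $D'$ large, $p$ and $q$ lie outside $\Pen(m,D_1)$ and are separated by it. A penumbra of a segment or a ray has connected complement. So $m$ is a complete geodesic with $p$ and $q$ on opposite sides, and $E_0$ is the whole of a line $E$. Thus $E$ is at bounded Hausdorff distance from $\psi(m)$, and consequently $\Omega\subset\Pen(m,D_2)$ for some $D_2$. For $D'$ large, $p$ and $q$ lie in different components of $\HP\sm\Pen(m,D_2)$. These two components are therefore mapped into opposite sides of $E$.

Now take a wall $\ell$ that crosses $m$. It moves away from $m$ in both components. So $\phi(E_\ell)$ has points arbitrarily far from $E$ on both sides. This contradicts Claim~\ref{cl: blocks}, because $E_\ell\subset F_\ell$.

By Lemma~\ref{l: undivided}, $\phi(P)$ lies in a penumbra of a piece. Since $P$ has exponential growth, this piece is a plane by Lemma~\ref{l: growth}. This proves Claim~\ref{cl: plane}.

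Write $P=H\lambda$ and $P'=H\lambda'$, and put $\xi=\lambda x\in\OO_x$ and $\eta=\lambda'y\in\OO_y$. Primes will denote the lines and blocks of $\St(P')$. By Claim~\ref{cl: plane} and Lemmas~\ref{l: pieces} and~\ref{l: packing}, $\phi$ induces a quasi-isometry $\theta$ of $\HP$, and therefore a homeomorphism of $S$.

Let $\ell$ be a wall. The infinite set $\phi(E_\ell)$ stays at bounded distance both from $P'$ and from the block given by Claim~\ref{cl: blocks}. Planes and blocks are at odd distance in $T$. So, by Lemma~\ref{l: acylindrical}, this block is adjacent to $P'$; say it is $F'_{\ell^*}$. The line $E'_{\ell^*}$ separates it from $P'$, and hence $\phi(E_\ell)$ stays at bounded distance from $E'_{\ell^*}$. Thus $\theta$ maps the endpoints of $\ell$ to those of $\ell^*$. Moreover, by Lemma~\ref{l: growth},
\begin{equation}\label{e: inequality}
\rk F_\ell\le\rk F'_{\ell^*}\;.
\end{equation}

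From~\eqref{e: rank} and~\eqref{e: inequality} we get $i(\ell)\le i(\ell^*)$. By Lemma~\ref{l: pentagon}, there is some $w\in W$ with $\ell^*=w\ell$ for all $\ell$. In particular $i(\ell)=i(\ell^*)$, and~\eqref{e: inequality} now says that
\begin{equation}\label{e: implication}
\xi\in I_\ell\Longrightarrow\eta\in I_{w\ell}\;.
\end{equation}

Let $\zeta=w^{-1}\eta$. For each type $i$, Lemma~\ref{l: arcs}-(i) gives a wall $\ell$ of type $i$ with $\xi,\zeta\in I_\ell$. Then $\eta\in wI_\ell\cap I_{w\ell}$, and so $\varepsilon_i(w)=0$ by~\eqref{e: sides}. Hence $w\in H$. Now~\eqref{e: implication} means that every arc $I_\ell$ containing $\xi$ also contains $\zeta$. By Lemma~\ref{l: arcs}-(ii), $\zeta=\xi$. So $\eta=w\xi\in\OO_x$.
\end{proof}

\begin{thm}\label{t: orbits}
If $\OO_x$ admits a coarse embedding into an extension of $\OO_y$, then $\OO_x=\OO_y$.
\end{thm}

\begin{proof}
Let $f$ be such an embedding, with Lipschitz constant $L$. Let $Z$ be the finite subset of its target given by Lemma~\ref{l: short loops} for $R=LR_0$. Apply Lemma~\ref{l: good star} to the finite set $f^{-1}(Z)$, obtaining a plane $P$.

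Extend $f\pi$ to the edges of $\St(P)$ by paths of length at most $L$. Every loop of length at most $R_0$ is mapped to a loop of length at most $LR_0$ based outside $Z$, which lifts to a loop. These loops normally generate the fundamental group of $\St(P)$, and the covering is regular. So $f\pi$ lifts to an $L$-Lipschitz map $\phi$ of $\St(P)$ to the extension of $\tO_y$.

The map $f\pi$ has fibers of bounded cardinality on $\St(P)$, and it is a coarse embedding on $P$. The same is true of $\phi$, because covering maps do not increase distances. So Proposition~\ref{p: star} applies.
\end{proof}

\section{Coarse geometry of leaves}\label{s: leaves}

\subsection{The foliation}\label{ss: foliation}

Start with $S^2\times S$, foliated by spheres. Let $\gamma$ run through the generators of $\Gamma$ and the identity element. For each $\gamma$, choose two discs $D_\gamma^\pm\subset S^2$, all of them disjoint. Remove the interiors of the solid tori $D_\gamma^\pm\times S$, and glue the boundaries by $(z,x)\mapsto(\bar z,\gamma x)$. Here $z\mapsto\bar z$ denotes an orientation reversing identification of the boundary circles. The result is a foliated circle bundle $M_0$ over a closed orientable surface, with holonomy group $\Gamma$. It is minimal because $H$ acts minimally on $S$.

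For each $j\ge1$, choose two parallel simple loops in the base that run once through the handle of $g_j$. Take all of these loops disjoint. Over a thin annulus around either loop, $M_0$ is the quotient of $(-1,1)\times\R\times S$ by
\[
(u,t,x)\mapsto(u,t+1,g_jx)\;,
\]
and the leaves are given by $x=\text{const}$. We normalize so that $t=0$ lies over the holed sphere, where $x$ is the original coordinate. The curve
\begin{equation}\label{e: transversal}
t\mapsto(0,t,a_j(t)p_j)
\end{equation}
closes up to a transversal, which the last coordinate identifies with the circle $I_j/C_j$. It has a tubular neighbourhood $D^2\times I_j/C_j$ foliated by discs.

Remove the interiors of the two tubes with index $j$, and glue their boundaries by $(z,[x])\mapsto(\bar z,[s_jx])$. This is well defined because $s_j$ commutes with $g_j$. Doing so for all $j\ge1$, we obtain a closed orientable $3$-manifold $M$ with a transversely oriented smooth foliation $\FF$.

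All transverse identifications are projective, so $\FF$ is transversely projective. Every leaf contains a leaf of $M_0$ with some discs removed, so $\FF$ is minimal. We identify $S$ with a fiber over a point of the holed sphere, away from the tubes.

\begin{lemma}\label{l: analytic}
A smooth transversely projective foliation of codimension one of a closed manifold is isotopic to a real analytic one.
\end{lemma}

\begin{proof}
The foliation is the pull-back of the horizontal foliation of a flat $S$-bundle by a section transverse to it. For any analytic structure on the manifold, this bundle is analytic. By the Morrey--Grauert theorem \cite{Gr}, the section can be $C^1$ approximated by analytic sections. So it is joined to an analytic section by a smooth path of transverse sections.

The corresponding developing maps $D_t$ are submersions with the same holonomy. By a partition of unity, there are vector fields $V_t$ on the manifold with $dD_t(V_t)=-\partial_tD_t$. They integrate to the required isotopy.
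\end{proof}

\begin{lemma}\label{l: leaves and orbits}
The leaf $L_x$ of $\FF$ through $x\in S$ meets $S$ in $\OO_x$, and it is quasi-isometric to the graph $\OO_x$.
\end{lemma}

\begin{proof}
A leaf of $M_0$ is a union of holed spheres, one for each point of a $\Gamma$-orbit, glued according to the edges labelled by generators of $\Gamma$. So it is uniformly quasi-isometric to that orbit graph. The tubes meet it in uniformly separated discs of uniformly bounded geometry. Removing them changes the distances by a bounded factor.

Each tube with index $j$ has exactly one disc for every $y\in J_j$. By~\eqref{e: transversal}, this disc is at bounded leafwise distance from $y\in S$. The gluing identifies the boundary of the disc of $y$ in the first tube with the boundary of the disc of $J_j\cap C_js_jy$ in the second tube. Up to uniform quasi-isometry, this adds precisely the remaining edges of Section~\ref{ss: orbits}.
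\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}]
The first assertion follows from Theorem~\ref{t: orbits} and Lemmas~\ref{l: analytic} and~\ref{l: leaves and orbits}.

Only countably many points of $S$ are fixed by nontrivial elements of $\Lambda$. So $\OO_x\cong\tO_x$ for all but countably many leaves, and such a leaf has the end space of $\tO_x$.

Suppose that the index $j=0$ is absent. Then every piece has one end, adjacent pieces share an infinite line, and a finite set meets finitely many pieces. Hence $\tO_x$ has one end. If the index $j=0$ is present, the removal of any vertex leaves at least three infinite components. Then no end is isolated, and the end space is a Cantor space.

In both cases all ends are accumulated by genus, because of the handle of the identity element. So these leaves are diffeomorphic to each other by the classification of surfaces \cite{Ri}.
\end{proof}

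\begin{proof}[Proof of Corollary~\ref{c: models}]
By Theorem~\ref{t: main}, both relations coincide with the relation of lying in the same leaf, whose classes are meager. Assign to each point of $M$, in a Borel way, an enumeration $(x_n)$ without repetitions of the trace of its leaf on $S$. Let $(U_m)$ be a countable base of $S$. The unary relations $\{\,n\mid x_n\in U_m\,\}$ form a countable model, and two such models are isomorphic exactly when the traces are equal.

This is a Borel reduction to isomorphism of countable models. The preimage of each isomorphism class is meager, so it also shows that generic ergodicity fails.
\end{proof}

\begin{rem}
The construction makes sense for all values of the gluing angles $\sigma_j\in(0,1)$, and the manifold does not depend on them. If $s_j\in A_j$ for all $j$, then all but countably many leaves are quasi-isometric to $\Gamma$. This happens for a dense set of angles. So both alternatives of \cite[Theorem~1.2]{AC} occur densely in this family, and the second one occurs for almost all parameters.
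\end{rem}

\subsection{Other ambient manifolds}

We follow Lickorish's method of foliating $3$-manifolds \cite{Li65}. It requires a surgery link that is transverse to $\FF$.

\begin{lemma}\label{l: link}
For every link $K\subset M$, there is a link $c\subset M\sm K$ such that the exterior of $K\cup c$ is diffeomorphic to the exterior of a link transverse to $\FF$.
\end{lemma}

\begin{proof}
Orient $K$ and take a vector field positively transverse to $\FF$. By general position, assume that it is nowhere tangent to $K$. Flowing $K$ for a short time sweeps out annuli. Inside them, isotope $K$ to a sawtooth curve that is transverse to the flow, and is positively transverse to $\FF$ except on finitely many very short arcs.

Enclose these arcs in disjoint flow boxes $D^2\times[0,1]$, where $D^2\subset\mathbb C$ is the unit disc. We can arrange that each box meets $K$ in one arc $t\mapsto(t,h(t))$ ($-1\le t\le1$), with $0<h<1$, and with $h'(t)>0$ for $|t|\ge1/4$.

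By minimality, there is a positive transversal from the top of each box to its bottom. Using general position and pushing along plaques, make these transversals embedded and disjoint from each other, from $K$, and (apart from their endpoints) from the boxes. Thickening them, we enlarge the boxes to disjoint solid tori $D^2\times\R/2\Z$. These are foliated by discs, and each meets $K$ only in the given arc.

Let $c$ consist of the transversals $\{\pm i/2\}\times\R/2\Z$ in all of these tori. Choose a smooth map $\vartheta:D^2\sm\{\pm i/2\}\to\R/2\Z$ that vanishes near $\partial D^2$, and whose derivative along $[-1,1]$ is nonnegative everywhere and positive on $[-1/4,1/4]$. Such a map exists, winding once around each puncture, in opposite directions.

The twists $(z,y)\mapsto(z,y+n\vartheta(z))$ extend by the identity to a diffeomorphism of the exterior of $c$. For $n$ large, it maps $K$ to a positively transverse link $K'$. Then $K'\cup c$ is the required link.
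\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: all manifolds}]
Suppose first that $N$ is an orientable $3$-manifold. By the Lickorish--Wallace theorem \cite{Li62}, $N$ is obtained from $M$ by Dehn surgery on a link $K$. By Lemma~\ref{l: link}, $N$ is then a Dehn filling of the exterior of a link transverse to $\FF$. The boundary tori of this exterior are foliated by circles. Spin $\FF$ along them, so that they become leaves with infinitely flat holonomy, and fill them with Reeb components. This gives a $C^\infty$ foliation of $N$.

Let $U$ be the complement of the Reeb components. Its leaves are dense in $U$. They are obtained from the leaves of $\FF$ by replacing the meridian discs of the link with cylinders uniformly bi-Lipschitz to $S^1\times[0,\infty)$. By Lemma~\ref{l: leaves and orbits}, they are quasi-isometric to extensions of the graphs $\OO_x$. Every extension of $\OO_x$ contains $\OO_x$ isometrically, so Theorem~\ref{t: orbits} applies.

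For the general case, carry out this construction for $S^3$, after adding to $K$ a component that becomes an unknot in $S^3$. Removing the corresponding Reeb component leaves a foliated solid torus $V$ that contains $U$. Its boundary is a leaf with infinitely flat holonomy.

Let $n=\dim N$. By Thurston's theorem \cite{Th}, $N$ has a $C^\infty$ foliation of codimension one. Take a closed transversal with a neighbourhood $D^{n-1}\times S^1$ foliated by discs. Let $\Sigma=S^{n-3}$ if $n\ge4$, and let $\Sigma$ be a point if $n=3$. Embed $\Sigma\times D^2$ in the interior of $D^{n-1}$. Remove the interior of $\Sigma\times D^2\times S^1$, spin the foliation along the new boundary, and glue in $\Sigma\times V$ with the product foliation. The open set $\Sigma\times U$ has the required properties.
\end{proof}

\section{Topology of leaves}\label{s: topology}

Here we use only the group $H$ and the transversals~\eqref{e: transversal}. The leaves will be noncompact versions of the flip manifolds of Kapovich and Leeb \cite{KL}.

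\begin{proof}[Proof of Theorem~\ref{t: topology}]
Assemble a closed orientable surface from the following compact parts:
\begin{itemize}
\item a central part $\Sigma_*$;
\item for each generator $\gamma$ of $H$, two parts $\Sigma_\gamma'$ and $\Sigma_\gamma''$, each with two boundary circles, glued in a chain $\Sigma_*,\Sigma_\gamma',\Sigma_\gamma'',\Sigma_*$;
\item for each $j\ge1$, a one-holed torus $\Sigma_j$ glued to $\Sigma_*$.
\end{itemize}
Form a foliated $S$-bundle over this surface. It is a product over the parts of the first two kinds, and it has holonomy $\gamma$ around the chain of $\gamma$. Along two standard generators of $\pi_1(\Sigma_j)$, its holonomies are $g_j$ and $1$.

Over $\Sigma_j$, take one transversal~\eqref{e: transversal}. Replace its tube by $\Sigma_j^\circ\times I_j/C_j$, where $\Sigma_j^\circ$ is a compact orientable surface with one boundary circle. Choose the genera so that all of $\Sigma_*$, $\Sigma_\gamma'$, $\Sigma_\gamma''$ and $\Sigma_j^\circ$ have free fundamental groups of different ranks, each at least $3$.

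The leaves correspond to the $H$-orbits in $S$, and they are quasi-isometric to those orbits. Each leaf is cut by circles into copies of the four kinds of surfaces just listed, and parts lying over the $\Sigma_j$. A part over $\Sigma_j$ corresponds to an orbit of $C_j$. Its fundamental group has rank $2$ if that orbit is a point, and infinite rank otherwise. It is adjacent to a copy of $\Sigma_j^\circ$ exactly when that orbit lies in $I_j$.

Let $\mathcal G_x$ be the adjacency graph of the parts of the leaf through $x$, with each vertex labelled by the rank of its part.

\begin{claim}\label{cl: graph}
If $\mathcal G_x\cong\mathcal G_y$ as labelled graphs, then $Hx=Hy$.
\end{claim}

The vertices of type $\Sigma_*$ are the points $z\in Hx$. The point $\gamma z$ is reached from $z$ by the unique path through vertices of types $\Sigma_\gamma',\Sigma_\gamma'',\Sigma_*$, in this order. Moreover $z\in I_j$ if and only if $z$ is at distance $2$ from a vertex of type $\Sigma_j^\circ$. So an isomorphism gives an $H$-equivariant bijection $Hx\to Hy$ that preserves membership in each $I_j$, and hence in each $I_\ell$. By Lemma~\ref{l: arcs}-(ii), this bijection is the identity, which proves Claim~\ref{cl: graph}.

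The cutting circles fill finitely many tori $S^1\times c$, where $c$ is a closed transversal. Cut the $3$-manifold along these tori, and multiply everything by $S^1$. Reglue along each $S^1\times c\times S^1$, interchanging the first and last factors. This gives a minimal, transversely projective foliation of a closed $4$-manifold, which can be taken analytic by Lemma~\ref{l: analytic}.

The quasi-isometry types of the leaves have not changed, so all but countably many leaves are quasi-isometric to $\HP$. It remains to prove the following.

\begin{claim}\label{cl: group}
The fundamental group $G$ of the new leaf through $x$ determines the labelled graph $\mathcal G_x$.
\end{claim}

The group $G$ acts on a Bass--Serre tree with quotient $\mathcal G_x$. The vertex groups are $G_v=\Phi_v\times Z_v$, where $\Phi_v$ is the non-abelian free fundamental group of the old part and $Z_v\cong\Z$. The group of an edge $vw$ is $Z_v\times Z_w$. The groups of two different edges at $v$ intersect in $Z_v$, because different boundary lines of the universal cover of the old part have trivially intersecting stabilizers. Hence no element $g\ne1$ fixes a path of length $3$.

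If $g$ has no fixed point, its centralizer acts faithfully by translations on its axis, and so it is cyclic. Otherwise the centralizer preserves the bounded fixed set of $g$, and so it fixes a vertex $v$ of that set. It is then abelian, unless $g\in Z_v$, in which case it equals $G_v$.

Thus the vertex groups are exactly the non-abelian centralizers of nontrivial elements. Two of them belong to adjacent vertices exactly when their intersection is isomorphic to $\Z^2$. So $G$ determines the tree with its action, and also the ranks of the groups $G_v/Z_v$. This proves Claim~\ref{cl: group} and the theorem.
\end{proof}

\section{Open problems}\label{s: problems}

\begin{problem}
Can the manifold of Theorem~\ref{t: main} be chosen hyperbolic?
\end{problem}

\begin{problem}
Is there a minimal real analytic foliation of codimension one whose leaves cannot be classified up to quasi-isometry by countable models?
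\end{problem}

\begin{problem}
Is there a minimal smooth foliation of a closed manifold in which no two leaves have the same growth type? Its codimension would have to be at least two.
\end{problem}

\end{document}
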